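\documentclass[jmp,10pt,notitlepage,aps,nofootinbib]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\We}{W_\Phi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Anderson localization for electric quantum walks from an explicit eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cedzich and Werner proved that a one-dimensional quantum walk in a homogeneous electric field has no absolutely continuous spectrum if the field is irrational, and that it is Anderson localized for almost every field. We give a short, elementary and self-contained proof of both statements. A quadratic phase turns the eigenvalue equation into a scalar equation of first order, which is solved by a power series. The resulting eigenfunction generates an orthonormal basis under the symmetries of the walk. The proof also identifies all eigenvalues, applies to every Diophantine field, and yields dynamical localization. The arithmetic threshold that it produces is shown to be sharp.
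\end{abstract}

\maketitle

\section{Introduction}

A quantum walk moves a particle with spin over a lattice by repeating one unitary step of finite range. Such dynamics can be realized with single atoms, and it provides a simple setting for questions of quantum transport. On the line, translation invariant walks typically spread ballistically, while static disorder in the coin localizes them \cite{JM,ASW}.

A homogeneous electric field adds to each step a phase that is linear in the position. The resulting \emph{electric walks} were realized experimentally in \cite{Genske} and analyzed in \cite{ewalks}. Their behaviour depends on the arithmetic of the field $\Phi$. For rational $\Phi/(2\pi)$ there are sharp revivals followed by ballistic motion, and for certain Liouville fields the spectrum is singular continuous. Localization for typical fields was conjectured in \cite{Wojcik,ewalks} and proved by Cedzich and Werner \cite{CW}, who also excluded absolutely continuous spectrum for every irrational field.

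The proof in \cite{CW} follows the scheme of Bourgain and Goldstein \cite{BG}. It uses the Herman-Avila-Bochi formula, the Ishii-Pastur theorem, a large deviation estimate, decay of finite-volume resolvents, and semi-algebraic sets to remove double resonances. Yang adapted Jitomirskaya's arithmetic method \cite{Jit} to the unitary almost Mathieu operator \cite{YangUAMO,YangSharp}. The preprint of \cite{YangUAMO} announces localization of electric walks for all Diophantine fields; we know of no published proof. That the spectrum of an irrational electric walk fills the unit circle is shown in \cite{YangInterval}, and Kr\"uger \cite{Krueger} obtained pure point spectrum for the related half-line CMV matrices with almost every boundary condition.

The purpose of this note is to show that the theorem of \cite{CW} needs none of these tools, because an eigenfunction can be written down. The only small divisors are the denominators of one explicit power series. Apart from Fourier series, the proof uses the Cauchy estimates and the lemmas of Borel-Cantelli and Riemann-Lebesgue. Table~\ref{tab:summary} shows the resulting picture.

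\begin{table}[h]
\begin{center}
\begin{tabular}{c||c|c|c}
field & rational & irrational, $R(\Phi)<\abs a$ & $R(\Phi)>\abs a$ (almost all fields)\\\hline
spectrum & absolutely continuous & singular continuous & pure point, localized\\\hline
proof & \cite{ewalks} & Proposition~\ref{prop:sharp} & Theorem~\ref{thm:main}
\end{tabular}
\caption{Spectral type of the electric walk for a coin with diagonal entry $0<\abs a<1$. The quantity $R(\Phi)$ is defined in \eqref{eq:R}.}
\label{tab:summary}
\end{center}
\end{table}

Several ingredients come from earlier work. The authors of \cite{ewalks} pointed out that one eigenfunction suffices to generate all others, and they computed one numerically at a quasi-energy that agrees with ours up to a constant. The revival argument of Section~\ref{sec:no_ac} is also theirs, and we reprove the part that we need. A quadratic phase with opposite signs on the two spin components is used in \cite{CW} to pass to CMV matrices, whereas ours acts on both components alike. Quadratic phases also enter the chiral gauge for the almost Mathieu operator \cite{BJK}. Finally, the scalar equation that we arrive at is of the kind that solves the Maryland model \cite{GFP,FP,Simon}, and we treat it in the same way. What appears to be new is the reduction of the electric walk to this equation, Lemma~\ref{lem:scalar}.

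Section~\ref{sec:system} introduces the model and states Theorem~\ref{thm:main}, whose two parts are proved in Sections~\ref{sec:no_ac} and \ref{sec:loc}. Section~\ref{sec:sharp} is a supplement on the sharpness of the arithmetic condition and plays no role in that proof.

\section{System}\label{sec:system}

\subsection{The physical model}

We work on $\HH=\ell_2(\Z)\otimes\C^2$ and write the value of $\psi\in\HH$ at the site $x$ as $\psi_x=(\psi_x^+,\psi_x^-)^T$. The shift is $(S\psi)_x=(\psi^+_{x-1},\psi^-_{x+1})^T$, the position operator is $(Q\psi)_x=x\psi_x$, and the coin $C$ acts at every site by the same unitary matrix $e^{i\eta}C_0$, where
\begin{equation*}
  C_0=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad \abs a^2+\abs b^2=1 .
\end{equation*}
The electric walk with field $\Phi$ and offset $\theta$ is
\begin{equation}\label{eq:walk}
  \We=e^{i(\Phi Q+\theta)}CS .
\end{equation}
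We call the field irrational if $\Phi/(2\pi)$ is. The phases $\theta$ and $\eta$ only multiply $\We$ by a constant, so in all proofs we take $\theta=\eta=0$. With the abbreviations
\begin{equation*}
  \omega=e^{i\Phi},\qquad q=\omega^2,
\end{equation*}
the walk then reads
\begin{equation}\label{eq:position}
  (\We\psi)_x=\omega^x\,C_0\begin{pmatrix}\psi^+_{x-1}\\ \psi^-_{x+1}\end{pmatrix}.
\end{equation}

\subsection{Momentum representation}

Let $\T$ be the unit circle in $\C$ with normalized Lebesgue measure. The Fourier transform $\widehat\psi(w)=\sum_x\psi_xw^x$ identifies $\HH$ with $L^2(\T;\C^2)$ and turns \eqref{eq:position} into
\begin{equation}\label{eq:momentum}
  \widehat{\We\psi}(w)=A(\omega w)\,\widehat\psi(\omega w),\qquad A(w)=C_0\diag(w,w^{-1})\in SU(2).
\end{equation}
Multiplication by $w^n$ corresponds to translation by $n$ sites.

\subsection{The main results}

The field enters through the number
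\begin{equation}\label{eq:R}
  R(\Phi)=\liminf_{n\to\infty}\abs{1-q^n}^{1/n}\in[0,1],
\end{equation}
which vanishes for rational fields. We have $R(\Phi)=1$ for almost every $\Phi$. Indeed, for $r<1$ the set $\{\Phi\in[0,2\pi]:\abs{1-e^{2in\Phi}}<r^n\}$ has measure $O(r^n)$. By the Borel-Cantelli lemma $R(\Phi)\geq r$ almost everywhere, and we let $r\to1$ along a sequence. Likewise $R(\Phi)=1$ for every Diophantine field, since then $\abs{1-q^n}$ is bounded below by a constant times a negative power of $n$.

The following statement contains the main theorem of \cite{CW}.

\begin{theorem}\label{thm:main}
  Let $\We$ be the walk \eqref{eq:walk} with $\abs a<1$ and arbitrary offset $\theta$.
  \begin{enumerate}
    \item[(i)] If the field is irrational, then $\sigma_{ac}(\We)=\emptyset$.
    \item[(ii)] If $R(\Phi)>\abs a$, in particular for almost every field, then $\We$ has pure point spectrum and all its eigenfunctions decay exponentially. More precisely, $\HH$ has an orthonormal basis of eigenfunctions $\psi^{(n,\pm)}$, $n\in\Z$, with the simple eigenvalues
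    \begin{equation}\label{eq:eigenvalues}
      \pm i\,e^{i(\theta+\eta)}e^{i(n+1/2)\Phi},
    \end{equation}
    and for each $r$ with $\abs a/R(\Phi)<r<1$ there is a constant $K$ such that
    \begin{equation}\label{eq:decay}
      \norm{\psi^{(n,\pm)}_x}\leq K r^{\abs{x-n}}\qquad\text{for all }n,x\in\Z .
    \end{equation}
  \end{enumerate}
\end{theorem}

\begin{remark}
  For $R(\Phi)=1$ the bound \eqref{eq:decay} gives every decay rate below $\log(1/\abs a)$, which is the Lyapunov exponent computed in \cite{CW}. The case $a=0$ requires no separate treatment.
\end{remark}

The proof of (ii) has three steps:
\begin{enumerate}
  \item a quadratic phase removes the field from one spin component, which can then be eliminated;
  \item the scalar equation for the other component is solved by taking logarithms, and the solution is analytic near $\T$;
  \item the $SU(2)$ structure of \eqref{eq:momentum} turns this one eigenfunction into a basis.
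\end{enumerate}
Fields not covered by (ii) are very close to rational ones, and for them (i) follows from revivals.

\subsection{Implications for the dynamics and for related models}

Since the constant in \eqref{eq:decay} does not depend on $n$, we obtain dynamical localization, as conjectured in \cite{Genske}. Let $P_x$ denote the projection onto the site $x$.

\begin{corollary}
  If $\abs a<R(\Phi)$ and $\abs a/R(\Phi)<r<1$, there is a constant $K'$ such that $\sup_{t\in\Z}\norm{P_x\We^tP_y}\leq K'r^{\abs{x-y}}$ for all $x,y\in\Z$.
\end{corollary}
\begin{proof}
  Use \eqref{eq:decay} with a number $s$ in place of $r$, where $\abs a/R(\Phi)<s<r$. Expanding $\We^t$ in the eigenbasis gives
  \begin{equation*}
    \norm{P_x\We^tP_y}\leq2K^2\sum_{n\in\Z}s^{\abs{x-n}+\abs{y-n}}=2K^2\Big(\abs{x-y}+\frac{1+s^2}{1-s^2}\Big)s^{\abs{x-y}}.\qedhere
  \end{equation*}
\end{proof}

In \cite{CW}, localization is transferred from electric walks to skew-shift CMV matrices and to quasi-periodic unitary band matrices. The transfer is algebraic, by diagonal conjugation and squaring. With Theorem~\ref{thm:main} as input it therefore applies to every Diophantine field.

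\section{The absence of absolutely continuous spectrum}\label{sec:no_ac}

We begin with a weak form of the revival theorem of \cite{ewalks}.

\begin{lemma}\label{lem:revival}
  If $\omega=e^{i\Phi}$ is a primitive $m$-th root of unity, there is a number $\tau$ with $\abs\tau\leq2$ and
  \begin{equation*}
    \norm{\We^{2m}-\tau\We^m+1}\leq2\abs a^m .
  \end{equation*}
\end{lemma}
\begin{proof}
  By \eqref{eq:momentum}, $\We^m$ acts as multiplication by $M(w)=A(\omega w)A(\omega^2w)\cdots A(\omega^mw)\in SU(2)$. The Laurent polynomial $\tr M(w)$ has exponents between $-m$ and $m$. By cyclicity of the trace it is invariant under $w\mapsto\omega w$, so only the exponents $0$ and $\pm m$ occur. The coefficients of $w^m$ and $w^{-m}$ have the same modulus as $\tr(C_0\diag(1,0))^m=a^m$ and $\tr(C_0\diag(0,1))^m=\bar a^m$. Hence the constant term $\tau=\int_\T\tr M$ satisfies $\abs\tau\leq2$ and $\abs{\tr M(w)-\tau}\leq2\abs a^m$. The claim follows from the Cayley-Hamilton identity $M^2-\tau M+1=(\tr M-\tau)M$.
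\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
  If $R(\Phi)=1$, the spectrum is pure point by part (ii), whose proof is independent of this section. So let $\Phi$ be irrational with $R(\Phi)<r<1$. Then $\dist(n\Phi,\pi\Z)\leq\abs{1-q^n}\leq r^n$ for infinitely many $n$, and for each of them there is $\Phi'\in(\pi/n)\Z$ with $\abs{\Phi-\Phi'}\leq r^n$. The root of unity $e^{i\Phi'}$ has order at most $2n$. We thus obtain rational fields $\Phi_j\to\Phi$ such that the orders $m_j$ of $e^{i\Phi_j}$ satisfy
  \begin{equation*}
    m_j^2\abs{\Phi-\Phi_j}\to0 .
  \end{equation*}
  Since $\Phi$ is irrational, $m_j\to\infty$.

  Let $\psi$ be supported in $[-\ell,\ell]$. Each step of a walk enlarges the support by at most one site on either side, and $\abs{e^{ix\Phi}-e^{ix\Phi_j}}\leq\abs x\abs{\Phi-\Phi_j}$. Telescoping gives
  \begin{equation*}
    \norm{(\We^k-W_{\Phi_j}^k)\psi}\leq k(\ell+k)\abs{\Phi-\Phi_j}\,\norm\psi ,
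  \end{equation*}
  which tends to zero for $k=m_j$ and $k=2m_j$. Let $\tau_j$ be the number that Lemma~\ref{lem:revival} provides for $\Phi_j$, and put
  \begin{equation*}
    B_j=\We^{2m_j}-\tau_j\We^{m_j}+1 .
  \end{equation*}
  Since $\abs a^{m_j}\to0$, we have $B_j\psi\to0$ for finitely supported $\psi$, and then for all $\psi\in\HH$ because $\norm{B_j}\leq4$. If the spectral measure of $\psi$ is absolutely continuous, the Riemann-Lebesgue lemma gives $\langle\psi,\We^k\psi\rangle\to0$ as $k\to\infty$. Therefore $\norm\psi^2=\lim_j\langle\psi,B_j\psi\rangle=0$.
\end{proof}

\section{Proof of Anderson localization}\label{sec:loc}

\subsection{Reduction to a scalar equation}

Fix $z\in\T$ and define the phases
\begin{equation*}
  c_x=(-z)^{-x}\,\omega^{x(x+1)/2}.
\end{equation*}
Every $\psi\in\HH$ can be written in a unique way as
\begin{equation}\label{eq:gauge}
  \psi_x=c_x\begin{pmatrix}f_x\\h_{x-1}\end{pmatrix},
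\end{equation}
where $f(w)=\sum_xf_xw^x$ and $h(w)=\sum_xh_xw^x$ belong to $L^2(\T)$.

\begin{lemma}\label{lem:scalar}
  Let $\abs a<1$ and $\mu=-\omega/z^2$. The vector \eqref{eq:gauge} satisfies $\We\psi=z\psi$ if and only if, almost everywhere on $\T$,
  \begin{equation}\label{eq:scalar}
    \mu\,h(qw)=\frac{1+aw}{1+\bar aw^{-1}}\,h(w)\qquad\text{and}\qquad f(w)=\frac{b\,h(w)}{1+\bar aw^{-1}} .
  \end{equation}
\end{lemma}
\begin{proof}
  The phases obey $\omega^xc_{x-1}=-zc_x$ and $\omega^xc_{x+1}=\mu q^xzc_x$. Inserting \eqref{eq:gauge} into \eqref{eq:position} and dividing by $zc_x$, the equation $\We\psi=z\psi$ becomes
  \begin{equation*}
    \begin{pmatrix}f_x\\h_{x-1}\end{pmatrix}=C_0\begin{pmatrix}-f_{x-1}\\ \mu q^xh_x\end{pmatrix},\qquad x\in\Z .
  \end{equation*}
  In terms of $f$ and $h$ this says
  \begin{equation*}
    f(w)=-aw\,f(w)+b\mu\,h(qw),\qquad w\,h(w)=\bar bw\,f(w)+\bar a\mu\,h(qw).
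  \end{equation*}
  The first equation is equivalent to $f(w)=b\mu\,h(qw)/(1+aw)$. With this substitution and $\abs a^2+\abs b^2=1$, the second one reads
  \begin{equation*}
    w\,h(w)=\Big(\frac{\abs b^2w}{1+aw}+\bar a\Big)\mu\,h(qw)=\frac{w+\bar a}{1+aw}\,\mu\,h(qw).
  \end{equation*}
  Together these two relations are equivalent to \eqref{eq:scalar}.
\end{proof}

\subsection{An explicit eigenfunction}

\begin{proposition}\label{prop:one}
  Let $\abs a<R(\Phi)$ and $z=ie^{i\Phi/2}$. There is a nonzero $\psi\in\HH$ with $\We\psi=z\psi$ and $\norm{\psi_x}=O(r^{\abs x})$ for every $r>\abs a/R(\Phi)$.
\end{proposition}
\begin{proof}
  For this $z$ we have $\mu=1$. Write $R=R(\Phi)$. As $R>0$, the number $q$ is not a root of unity, and by \eqref{eq:R} the power series
  \begin{equation*}
    L(w)=\sum_{n=1}^\infty\frac{(-aw)^n}{n(1-q^n)}
  \end{equation*}
  has radius of convergence $R/\abs a>1$ (infinite if $a=0$). For $w\in\T$ it satisfies
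  \begin{equation*}
    L(qw)-L(w)=-\sum_{n=1}^\infty\frac{(-aw)^n}n=\log(1+aw).
  \end{equation*}
  Set
  \begin{equation}\label{eq:solution}
    h(w)=\exp\Big(L(w)-\overline{L(1/\bar w)}\Big),\qquad f(w)=\frac{b\,h(w)}{1+\bar aw^{-1}} .
  \end{equation}
  On $\T$ we have $1/\bar w=w$, so $h(qw)/h(w)=(1+aw)/\overline{(1+aw)}$, and \eqref{eq:scalar} holds. By Lemma~\ref{lem:scalar} the vector \eqref{eq:gauge} is an eigenfunction, and it is nonzero because $h$ is. Both $h$ and $f$ are analytic in the annulus $\abs a/R<\abs w<R/\abs a$; the point $w=-\bar a$ lies outside it since $R\leq1$. The Cauchy estimates for their Laurent coefficients, together with $\abs{c_x}=1$, give the stated decay.
\end{proof}

The function $e^L$ is Euler's $q$-exponential, studied for $\abs q=1$ by Hardy and Littlewood \cite{HL}. We use none of its further properties.

\subsection{Anderson localization for almost all fields}

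\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
  Let $\psi$ and $z$ be as in Proposition~\ref{prop:one} and put $\varphi=\widehat\psi$. This function is continuous, and by \eqref{eq:momentum}
  \begin{equation}\label{eq:phi}
    A(\omega w)\varphi(\omega w)=z\,\varphi(w).
  \end{equation}
  Since $A$ is unitary, $\norm{\varphi(w)}$ is invariant under the irrational rotation $w\mapsto\omega w$, and hence constant. We normalize it to be $1$.

  The antilinear map $J(u,v)^T=(-\bar v,\bar u)^T$ of $\C^2$ commutes with every matrix in $SU(2)$. Therefore $J\varphi$ solves \eqref{eq:phi} with $z$ replaced by $\bar z=-z/\omega$. Moreover $\varphi(w)$ and $J\varphi(w)$ form an orthonormal basis of $\C^2$ for each $w$. So $(g_1,g_2)\mapsto g_1\varphi+g_2J\varphi$ is a unitary map from $L^2(\T)\oplus L^2(\T)$ onto $L^2(\T;\C^2)$, and the functions
  \begin{equation*}
    \widehat\psi^{(n,+)}(w)=w^n\varphi(w),\qquad \widehat\psi^{(n,-)}(w)=w^{n+1}J\varphi(w),\qquad n\in\Z,
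  \end{equation*}
  form an orthonormal basis. By \eqref{eq:momentum} they are eigenfunctions with eigenvalues $\pm z\omega^n$, which is \eqref{eq:eigenvalues}. In position space,
  \begin{equation*}
    \psi^{(n,+)}_x=\psi_{x-n},\qquad\psi^{(n,-)}_x=J\psi_{n+1-x},
  \end{equation*}
  so \eqref{eq:decay} follows from Proposition~\ref{prop:one}. Finally, the numbers $\pm z\omega^n$ are pairwise distinct because $\omega$ is not a root of unity. Every eigenfunction is thus a multiple of one of the $\psi^{(n,\pm)}$ and decays exponentially.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Sharpness of the arithmetic condition}\label{sec:sharp}

Lemma~\ref{lem:scalar} describes all eigenfunctions, so it can also be used to exclude them. The argument below is of Gordon type; compare the analysis of the Maryland model in \cite{Simon,JL}.

\begin{proposition}\label{prop:sharp}
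  If the field is irrational and $R(\Phi)<\abs a<1$, then the spectrum of $\We$ is purely singular continuous.
\end{proposition}
\begin{proof}
  By Theorem~\ref{thm:main}\,(i) it suffices to rule out eigenvalues. An eigenvalue would give a nonzero $h\in L^2(\T)$ solving \eqref{eq:scalar} with $\abs\mu=1$. Then $\abs h$ is invariant under an irrational rotation, so we may assume $\abs h=1$ almost everywhere. Iterating \eqref{eq:scalar} yields
  \begin{equation*}
    \mu^Nh(q^Nw)\overline{h(w)}=e^{i\chi_N(w)},\qquad
    \chi_N(w)=-2\Imag\sum_{k=1}^\infty d_kw^k,\qquad d_k=\frac{(-a)^k}k\,\frac{1-q^{kN}}{1-q^k}.
  \end{equation*}
  Rotations act continuously on $L^2(\T)$, so $\abs{\int_\T e^{i\chi_N}}\to1$ along any sequence of $N$ with $q^N\to1$. We construct a sequence for which this fails.

  Choose $r<1$ with $R(\Phi)<r\abs a$. There are infinitely many $n$ for which $\abs{n\Phi/\pi-p}\leq(r\abs a)^n$ with some $p\in\Z$. Cancelling a common factor of $p$ and $n$ preserves this inequality and, as $\Phi/\pi$ is irrational, still leaves infinitely many $n$. So we take $p$ and $n$ coprime. For large $n$ and $0<k<2n$, $k\neq n$, the distance of $k\Phi/\pi$ from $\Z$ is then at least $1/(2n)$, whence $\abs{1-q^k}\geq1/n$. Put $N=n\lfloor\abs a^{-n}\rfloor$. Then
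  \begin{equation*}
    \abs{1-q^N}\leq2\pi r^n\to0,\qquad N\abs{1-q^n}\leq2\pi nr^n\to0 .
  \end{equation*}
  For $k<2n$, $k\neq n$, the bound $\abs{1-q^{kN}}\leq k\abs{1-q^N}$ gives $\abs{d_k}\leq2\pi nr^n\abs a^k$. For $k\geq2n$ we have $\abs{d_k}\leq N\abs a^k/k\leq\abs a^{k-n}$. Hence $\sum_{k\neq n}\abs{d_k}\to0$. On the other hand,
  \begin{equation*}
    \abs{d_n}=\frac{\abs a^n}n\Big\lvert\sum_{j=0}^{N-1}q^{nj}\Big\rvert=\frac{N\abs a^n}n\,(1+o(1))\to1 .
  \end{equation*}
  Thus $\chi_N(e^{is})=2\sin(ns+s_n)+o(1)$ uniformly in $s$, with real constants $s_n$. It follows that
  \begin{equation*}
    \Big\lvert\int_\T e^{i\chi_N}\Big\rvert\to\Big\lvert\frac1{2\pi}\int_0^{2\pi}e^{2i\sin s}\,ds\Big\rvert<1,
  \end{equation*}
  a contradiction.
\end{proof}

For the borderline fields with $R(\Phi)=\abs a$ we make no claim beyond Theorem~\ref{thm:main}\,(i).

\end{document}
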